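\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\wot}{\mathbin{\widehat{\otimes}}}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\newcommand{\ddp}[2]{\langle\!\langle#1,#2\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Mittag-Leffler Analysis: An elementary construction}
\author{Claude}
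\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the result of Grothaus, Jahnert, Riemann and da Silva that the Mittag-Leffler measures admit Appell systems and that Donsker's delta exists as a weak integral in the associated distribution space. The measure is realized as the law of a randomly scaled Gaussian series, and Donsker's delta is written down as a positive measure. No asymptotics of special functions and no characterization theorem are needed. We also reduce the non-existence of Wick ordered polynomials to the inequality of arithmetic and geometric means.
\end{abstract}

\section{Introduction}
\noindent White noise analysis gives a meaning to singular functionals of a Gaussian process by treating them as distributions on an infinite dimensional space, see \cite{HKPS,Kuo}. For other measures the role of the chaos decomposition is taken over by biorthogonal Appell systems \cite{ADKS96,KSWY98}. These lead to spaces of test functions and distributions once the measure has an analytic Laplace transform and charges every nonempty open set \cite{KSWY98,KK99}.

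Grothaus, Jahnert, Riemann and da Silva \cite{GJRS15} proved that the Mittag-Leffler measures, among them Schneider's grey noise \cite{Sch92}, have these two properties. They also constructed Donsker's delta in this setting and showed that Wick ordered polynomials are not available. Their proof of analyticity combines moment estimates with Morera's theorem, and positivity is obtained by integrating a measurable family of Gaussian measures. Donsker's delta takes the most work. It rests on the characterization theorem of \cite{KSWY98}, an integrability criterion derived from it, the asymptotics of the $M$-Wright function and the transformation rules for Fox's H-function. This programme has since been carried out for product measures \cite{BGO21}, gamma-grey noise \cite{BCG22,BC23} and generalized Wright measures \cite{BCS24}.

In this paper we prove these results for the same nuclear triples and the same range of parameters by a shorter route. We write the noise as $\sqrt R\,G$, with $G$ Gaussian and $R>0$ independent of $G$, and use only the moments of $R$, never its density. The two properties then follow in a few lines (Theorems \ref{A1} and \ref{A2}). An explicit formula for the Appell polynomials bounds test functions pointwise by the triangle inequality. Hence Donsker's delta need not be recovered from its transform: it is the law of $\sqrt R\,G$ with one coordinate removed, weighted by $(2\pi R)^{-1/2}$ (Theorem \ref{donsker}). The statement on Wick ordered polynomials is Theorem \ref{nowick}, which is not used elsewhere. Beyond basic analysis and probability, our only input is the existence of one-sided stable laws. In particular we prove the biorthogonality relation and the embedding of test functions, which \cite{GJRS15} quotes. The general characterization theorem and the integrability criterion are neither used nor reproved.

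Several ingredients are known. The product form of generalized grey Brownian motion is due to Mura and Pagnini \cite[Proposition 3]{MP08}, and the equivalent Gaussian mixture is used in \cite{GJRS15}, also for computing the transform of Donsker's delta. The moments of $R$ come from an identity of Shanbhag and Sreehari \cite{SS77}. Pointwise bounds for test functions, the mean value property of Appell polynomials and the use of measures as distributions go back to \cite{KSW95,KSWY98}, where general measures are treated with Cauchy estimates and the kernel theorem. In the Gaussian case it is classical to view Donsker's delta as a measure on a hyperplane, see e.g.\ \cite{Bec08}. Our contribution is to combine these ideas so that the tools listed above become unnecessary.

\section{The scaling variable}
\noindent In this section we construct $R$ and compute its moments. Throughout, $0<\beta\le1$, and
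\[
 \rmE_\beta(z)=\sum_{n=0}^\infty\frac{z^n}{\Gamma(1+\beta n)},\quad z\in\C,
\]
is the Mittag-Leffler function.

\begin{definition}
Let $V>0$ be a one-sided stable random variable, i.e.\ $\E[\e^{-tV}]=\e^{-t^\beta}$ for $t\ge0$, see \cite[Section XIII.6]{Fel71}. For $\beta=1$ this means $V=1$. We put $R:=V^{-\beta}$.
\end{definition}

\begin{lemma}\label{moments}
Let $s>-1$ and $z\in\C$. Then $R^s\e^{zR}$ is integrable and
\begin{equation}\label{eq:moments}
 \E[R^s\e^{zR}]=\sum_{n=0}^\infty\frac{\Gamma(1+s+n)}{\Gamma(1+\beta(s+n))}\,\frac{z^n}{n!}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be a standard exponential variable independent of $V$. Then $RY^\beta$ is again standard exponential, as observed in \cite{SS77}, because
\[
 \PP(RY^\beta>t)=\PP(Y>t^{1/\beta}V)=\E[\e^{-t^{1/\beta}V}]=\e^{-t},\quad t\ge0.
\]
Taking moments gives $\E[R^s]\,\Gamma(1+\beta s)=\Gamma(1+s)$ for all $s>-1$. Now expand $\e^{zR}$. Termwise integration is allowed since the series in \eqref{eq:moments} converges absolutely: $\Gamma(1+s+n)/n!$ grows at most polynomially in $n$, while $\Gamma(1+\beta(s+n))$ outgrows every geometric sequence.
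\end{proof}

The case $s=0$ is Pollard's formula $\E[\e^{zR}]=\rmE_\beta(z)$, see \cite{P48}. The case $s=-1/2$ will give both the existence and the transform of Donsker's delta.

\section{The Mittag-Leffler measure}
\noindent We work in the setting of \cite{GJRS15}. Let $\cH=\cH_0\supset\cH_1\supset\cdots$ be real separable Hilbert spaces with norms $|\cdot|=|\cdot|_0\le|\cdot|_1\le\cdots$ and Hilbert--Schmidt inclusions, and let $\cH_{-p}$ be the dual of $\cH_p$ with respect to $\cH$. The projective limit $\cN=\bigcap_p\cH_p$ and the inductive limit $\cN'=\bigcup_p\cH_{-p}$ give dense and continuous inclusions
\[
 \cN\subset\cH_p\subset\cH\subset\cH_{-p}\subset\cN'.
\]
The space $\cN'$ carries the cylinder $\sigma$-algebra, which is also its Borel $\sigma$-algebra. A subscript $\C$ denotes complexification, and the pairing $\pair{\cdot}{\cdot}$ is always bilinear. We use the same symbols for norms and pairings on tensor powers, and $\wot$ for the symmetric tensor product.

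\begin{definition}
The Mittag-Leffler measure $\mu_\beta$ is the probability measure on $\cN'$ with characteristic function $\cN\ni\varphi\mapsto\rmE_\beta(-\frac12\pair{\varphi}{\varphi})$.
\end{definition}

To construct it we diagonalize the inclusion $\cH_1\subset\cH$. This gives an orthonormal basis $(e_j)$ of $\cH$ and numbers $\lambda_j>0$ such that $(\lambda_je_j)$ is an orthonormal basis of $\cH_1$. Thus
\[
 \kappa:=\sum_j\lambda_j^2<\infty,\qquad
 |z|_{-1}^2=\sum_j\lambda_j^2\pair{z}{e_j}^2,\quad z\in\cH_{-1}.
\]
Let $(g_j)$ be independent standard normal variables, independent of $R$, and set
\[
 G:=\sum_jg_je_j,\qquad W:=\sqrt R\,G.
\]
The series converges almost surely in $\cH_{-1}$, since $\E[\sum_j\lambda_j^2g_j^2]=\kappa$. For $h\in\cH_\C$ we write $\pair{G}{h}:=\sum_jg_j\pair{e_j}{h}$. This extends the dual pairing, and
\begin{equation}\label{eq:gauss}
 \E[\e^{\pair{G}{h}}]=\e^{\pair{h}{h}/2},\quad h\in\cH_\C.
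\end{equation}

\begin{lemma}\label{law}
The law of $W$ is $\mu_\beta$. The map $\varphi\mapsto\pair{\cdot}{\varphi}\in L^2(\mu_\beta)$ extends continuously from $\cN_\C$ to $\cH_\C$, and for $h\in\cH_\C$
\begin{equation}\label{eq:laplace}
 \int_{\cN'}\e^{\pair{\omega}{h}}\,\rmd\mu_\beta(\omega)
 =\E[\e^{R\pair{h}{h}/2}]=\rmE_\beta\bigl(\tfrac12\pair{h}{h}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Condition on $R$ and use \eqref{eq:gauss} and Lemma \ref{moments}. This shows first that the modulus of $\exp(\sqrt R\pair{G}{h})$ has the finite mean $\rmE_\beta(\frac12|\Re h|^2)$, and then that
\[
 \E[\e^{\sqrt R\pair{G}{h}}]=\E[\e^{R\pair{h}{h}/2}]=\rmE_\beta\bigl(\tfrac12\pair{h}{h}\bigr).
\]
The choice $h=\ii\varphi$, $\varphi\in\cN$, identifies the law of $W$. Since $\sqrt R\pair{G}{h}$ has $L^2$-norm $\E[R]^{1/2}|h|$, the extension exists and satisfies $\pair{W}{h}=\sqrt R\pair{G}{h}$ almost surely. This gives \eqref{eq:laplace}.
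\end{proof}

The next estimate will be applied to $G$ and to a projection of $G$.

\begin{lemma}\label{expmoment}
Let $Z$ be a random vector in $\cH_{-1}$, independent of $R$, such that each $\pair{Z}{e_j}$ is centered normal with variance at most $1$. Then
\[
 \E\bigl[R^s\exp\bigl(cR+c\sqrt R\,|Z|_{-1}\bigr)\bigr]<\infty,\quad s>-1,\ c\ge0.
\]
In particular, $\exp(c|\cdot|_{-1})\in L^2(\mu_\beta)$ for all $c\ge0$.
\end{lemma}

\begin{proof}
We have $c\sqrt R\,|Z|_{-1}\le\kappa c^2R+|Z|_{-1}^2/(4\kappa)$, and by convexity
\[
 \E\bigl[\e^{|Z|_{-1}^2/(4\kappa)}\bigr]
 \le\sum_j\frac{\lambda_j^2}{\kappa}\,\E\bigl[\e^{\pair{Z}{e_j}^2/4}\bigr]\le\sqrt2.
\]
Independence and Lemma \ref{moments} give the claim.
\end{proof}

We close this section with the reason for using biorthogonal systems. For $0\ne\xi\in\cN$ the law of $\pair{\cdot}{\xi}$ has all moments and no atoms. So Gram--Schmidt orthogonalization in $L^2(\mu_\beta)$ yields unique monic orthogonal polynomials $I_n(\xi)$ of degree $n$ in $\pair{\cdot}{\xi}$. Wick ordered polynomials would have to satisfy $I_n(\xi)\perp I_m(\zeta)$ for all $\xi,\zeta$ and $n\ne m$.

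\begin{theorem}\label{nowick}
If $0<\beta<1$ and $\xi,\zeta\in\cN$ are orthonormal in $\cH$, then $I_4(\xi)$ is not orthogonal to $I_2(\zeta)$.
\end{theorem}

\begin{proof}
Put $m_s=\E[R^s]$. By symmetry $I_4(\xi)=\pair{\cdot}{\xi}^4+u\pair{\cdot}{\xi}^2+v$ with $u,v\in\R$, and $I_2(\zeta)=\pair{\cdot}{\zeta}^2-m_1$. If the claim fails, $I_4(\xi)$ is orthogonal to $1$, $\pair{\cdot}{\xi}^2$ and $\pair{\cdot}{\zeta}^2$. Since $\pair{G}{\xi}$ and $\pair{G}{\zeta}$ are independent standard normal variables, these three linear equations for $(1,u,v)$ force
\[
 0=\det\begin{pmatrix}3m_2&m_1&1\\15m_3&3m_2&m_1\\3m_3&m_2&m_1\end{pmatrix}
 =6\,(m_1m_2^2+m_2m_3-2m_1^2m_3).
\]
However, $L(s):=\log m_s=\log\Gamma(1+s)-\log\Gamma(1+\beta s)$ satisfies
\[
 L'''(s)=2\sum_{k=1}^\infty\bigl((s+k/\beta)^{-3}-(s+k)^{-3}\bigr)<0,\quad s\ge0,
\]
by the product formula for $\Gamma$. So the third difference $L(3)-3L(2)+3L(1)-L(0)$ is negative, i.e.\ $m_2^3>m_1^3m_3$. This gives the contradiction
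\[
 m_1m_2^2+m_2m_3\ge2\sqrt{m_1m_2^3m_3}>2m_1^2m_3.\qedhere
\]
\end{proof}

\section{Appell systems}
\noindent The theory of \cite{KSWY98,KK99} applies to a measure $\mu$ on $\cN'$ under two assumptions:
\begin{enumerate}
 \item[(A1)] The Laplace transform $l_\mu(\varphi)=\int_{\cN'}\e^{\pair{\omega}{\varphi}}\,\rmd\mu(\omega)$ is holomorphic near $0\in\cN_\C$.
 \item[(A2)] Every nonempty open subset of $\cN'$ has positive measure.
\end{enumerate}

\begin{theorem}\label{A1}
The Laplace transform of $\mu_\beta$ is holomorphic on all of $\cN_\C$. In particular, $\mu_\beta$ satisfies (A1).
\end{theorem}

\begin{proof}
By \eqref{eq:laplace} it is the composition of the continuous polynomial $\varphi\mapsto\frac12\pair{\varphi}{\varphi}$ with the entire function $\rmE_\beta$.
\end{proof}

\begin{theorem}\label{A2}
Every nonempty open subset of $\cH_{-1}$ has positive $\mu_\beta$-measure. In particular, $\mu_\beta$ satisfies (A2).
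\end{theorem}

\begin{proof}
Let $\cU\subset\cH_{-1}$ be open and nonempty. Its dilates are open and nonempty as well, so after conditioning on $R$ it suffices to show $\PP(G\in\cU)>0$. We recall the standard argument. The set $\cU$ contains an open ball of radius $2\varepsilon$ around some $v\in\operatorname{span}\{e_1,\dots,e_n\}$. Enlarge $n$ so that $\sum_{j>n}\lambda_j^2<\varepsilon^2$, and put $G_n=\sum_{j\le n}g_je_j$. The event $|G_n-v|_{-1}<\varepsilon$ has positive probability because $(g_1,\dots,g_n)$ has a positive density. So has the event $|G-G_n|_{-1}<\varepsilon$, by Markov's inequality. The two events are independent and together imply $G\in\cU$.

Finally, $\cH_{-1}\subset\cN'$ is dense and continuous. Hence a nonempty open subset of $\cN'$ meets $\cH_{-1}$ in a nonempty open set.
\end{proof}

Thus $\mu_\beta$ belongs to the class of measures which admit Appell systems. In the rest of this section we build the system and the spaces directly, so that Section \ref{sec:donsker} does not depend on the general theory.

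\subsection{Appell polynomials}
\noindent The Appell kernels $P_n(z)$, $z\in\cN'_\C$, are defined by
\begin{equation}\label{eq:generating}
 e_{\mu_\beta}(\theta;z):=\frac{\e^{\pair{z}{\theta}}}{l_{\mu_\beta}(\theta)}
 =\sum_{n=0}^\infty\frac1{n!}\pair{P_n(z)}{\theta^{\otimes n}}
\end{equation}
for $\theta\in\cN_\C$ near zero. The trace $\tau=\sum_je_j\otimes e_j$ satisfies $|\tau|_{-1}\le\kappa$ and $\pair{\tau}{\theta^{\otimes2}}=\pair{\theta}{\theta}$. Write $1/\rmE_\beta(t/2)=\sum_k\alpha_kt^k$ near $t=0$. Since $\alpha_0=1$, we can fix $q_0\in\N$ such that $r:=2^{-q_0/2}$ satisfies $\sum_k|\alpha_k|(\kappa r^2)^k\le2$. Multiplying the two power series shows that \eqref{eq:generating} holds for $|\theta|_1\le r$, with
\begin{equation}\label{eq:appell}
 \frac{P_n(z)}{n!}=\sum_{2k+j=n}\alpha_k\,\tau^{\otimes k}\wot\frac{z^{\otimes j}}{j!}.
\end{equation}
Let $\cP(\cN')$ be the space of finite sums $\sum_n\pair{z^{\otimes n}}{f^{(n)}}$ with $f^{(n)}\in\cN_\C^{\wot n}$. The leading term of $P_n(z)$ is $z^{\otimes n}$, so each of these polynomials also has a unique finite expansion in terms of the $P_n$, with kernels in the same spaces.

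\begin{lemma}\label{appell}
For $z\in\cH_{-1,\C}$ and $f^{(n)}\in\cH_{1,\C}^{\wot n}$ we have
\begin{gather}
 \sum_{n=0}^\infty\frac{r^n}{n!}\,|P_n(z)|_{-1}\le2\,\e^{|z|_{-1}},\label{eq:bound}\\
 \E\bigl[\pair{P_n(z+W)}{f^{(n)}}\bigr]=\pair{z^{\otimes n}}{f^{(n)}}.\label{eq:mean}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:appell} and the triangle inequality, the sum in \eqref{eq:bound} is at most $\sum_k|\alpha_k|(\kappa r^2)^k\,\e^{r|z|_{-1}}$, and $r\le1$. Next, $\E[e_{\mu_\beta}(\theta;z+W)]=\e^{\pair{z}{\theta}}$ for $|\theta|_1\le r$. By \eqref{eq:bound} and Lemma \ref{expmoment} we may integrate \eqref{eq:generating} termwise. Comparing homogeneous parts gives \eqref{eq:mean} for $f^{(n)}=\theta^{\otimes n}$. Polarization and continuity give the general case.
\end{proof}

\subsection{The biorthogonal system}
\noindent For $\Phi^{(n)}\in(\cN_\C^{\wot n})'$ let $D(\Phi^{(n)})$ be the differential operator on $\cP(\cN')$ with constant coefficient $\Phi^{(n)}$. It maps $\pair{\cdot}{\theta}^j/j!$ to $\pair{\Phi^{(n)}}{\theta^{\otimes n}}\pair{\cdot}{\theta}^{j-n}/(j-n)!$ if $j\ge n$, and to zero otherwise. The functional $Q_n(\Phi^{(n)})$ is defined by
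\[
 \ddp{Q_n(\Phi^{(n)})}{f}:=\int_{\cN'}D(\Phi^{(n)})f\,\rmd\mu_\beta,\quad f\in\cP(\cN').
\]
By \eqref{eq:appell}, the rule for $D(\Phi^{(n)})$ remains true when each power $\pair{\cdot}{\theta}^j$ is replaced by $\pair{P_j}{\theta^{\otimes j}}$. The latter has mean $\delta_{j,0}$, by \eqref{eq:mean} with $z=0$. Polarization and continuity therefore give the biorthogonality relation
\begin{equation}\label{eq:biorth}
 \ddp{Q_n(\Phi^{(n)})}{\pair{P_m}{f^{(m)}}}=\delta_{m,n}\,n!\,\pair{\Phi^{(n)}}{f^{(n)}}.
\end{equation}

\subsection{Test functions and distributions}
\noindent Let $(\cH_p)^1_q$ be the completion of $\cP(\cN')$ in the norm
\[
 \|f\|_{p,q}^2=\sum_n(n!)^22^{nq}|f^{(n)}|_p^2,\qquad f=\sum_n\pair{P_n}{f^{(n)}}.
\]
Its elements are the sequences of kernels $f^{(n)}\in\cH_{p,\C}^{\wot n}$ for which this sum is finite. From now on $p\ge1$ and $q\ge q_0$.

\begin{theorem}\label{embedding}
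For $f\in(\cH_p)^1_q$ the series $f(z):=\sum_n\pair{P_n(z)}{f^{(n)}}$ defines a continuous function on $\cH_{-1,\C}$, and
\begin{equation}\label{eq:pointwise}
 |f(z)|\le2\,\|f\|_{p,q}\,\e^{|z|_{-1}}.
\end{equation}
The resulting map $(\cH_p)^1_q\to L^2(\mu_\beta)$ is continuous and injective, with dense range.
\end{theorem}

\begin{proof}
Since $|f^{(n)}|_1\le\|f\|_{p,q}\,r^n/n!$, the bound \eqref{eq:pointwise} follows from \eqref{eq:bound}. Applied to the tails of the series it gives uniform convergence on bounded sets, so $f$ is continuous. Together with Lemma \ref{expmoment} it gives continuity of the map into $L^2(\mu_\beta)$.

If $f=0$ almost everywhere, then $f=0$ on $\cH_{-1}$ by Theorem \ref{A2}. Hence \eqref{eq:mean} yields $\sum_n\pair{z^{\otimes n}}{f^{(n)}}=\E[f(z+W)]=0$ for all $z\in\cH_{-1}$, and all kernels vanish.

Let $F\in L^2(\mu_\beta)$ annihilate all polynomials, and let $\xi\in\cN$. Expanding the exponential, as Lemma \ref{expmoment} permits, gives $\int F\e^{\ii\pair{\cdot}{\xi}}\,\rmd\mu_\beta=0$. So $F=0$ by uniqueness of Fourier transforms.
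\end{proof}

By \eqref{eq:biorth}, the dual $(\cH_{-p})^{-1}_{-q}$ of the weighted direct sum $(\cH_p)^1_q$ consists of the series $\sum_nQ_n(\Phi^{(n)})$ with $\sum_n2^{-nq}|\Phi^{(n)}|_{-p}^2<\infty$. Taking the projective and the inductive limit over $p,q$ we obtain the triple
\[
 (\cN)^1\subset L^2(\mu_\beta)\subset(\cN)^{-1}_{\mu_\beta}.
\]

\subsection{Integral transforms}
\noindent For $\theta\in\cN_\C$ with $2^q|\theta|_p<1$, the function $e_{\mu_\beta}(\theta;\cdot)$ has kernels $\theta^{\otimes n}/n!$ and lies in $(\cH_p)^1_q$. So for $\Phi\in(\cH_{-p})^{-1}_{-q}$ the transforms
\[
 S\Phi(\theta):=\ddp{\Phi}{e_{\mu_\beta}(\theta;\cdot)}=\sum_n\pair{\Phi^{(n)}}{\theta^{\otimes n}},
 \qquad T\Phi(\varphi):=\ddp{\Phi}{\e^{\ii\pair{\cdot}{\varphi}}}
\]
are defined near zero, and $T\Phi(\varphi)=l_{\mu_\beta}(\ii\varphi)\,S\Phi(\ii\varphi)$. The series shows that either transform determines $\Phi$. From \eqref{eq:pointwise} we read off:

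\begin{corollary}\label{measures}
Let $\sigma$ be a complex measure on $\cH_{-1}$ with $\int\e^{c|z|_{-1}}\,\rmd|\sigma|(z)<\infty$ for all $c\ge0$. Then $f\mapsto\int f\,\rmd\sigma$ belongs to $(\cH_{-1})^{-1}_{-q_0}$, and its $T$-transform is $\int\e^{\ii\pair{z}{\varphi}}\,\rmd\sigma(z)$.
\end{corollary}

For such distributions, which include the elements of $L^2(\mu_\beta)$, the last integral defines the $T$-transform on all of $\cN_\C$.

\begin{definition}\label{weak}
A distribution $\Psi$ is the weak integral of a family of distributions $(\Phi_x)_{x\in\R}$ if there are $C<\infty$ and a neighborhood $\cU\subset\cN_\C$ of zero such that, for all $\varphi\in\cU$, the map $x\mapsto T\Phi_x(\varphi)$ is measurable and
\[
 \int_\R|T\Phi_x(\varphi)|\,\rmd x\le C,\qquad T\Psi(\varphi)=\int_\R T\Phi_x(\varphi)\,\rmd x.
\]
\end{definition}

This is the notion used in \cite{GJRS15}. One may replace $T$ by $S$, since $l_{\mu_\beta}$ and $1/l_{\mu_\beta}$ are bounded near zero.

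\section{Donsker's delta as a measure}\label{sec:donsker}
\noindent Let $\eta\in\cH$ be a unit vector. Given $R$, the coordinate $\pair{W}{\eta}$ is normal with variance $R$ and independent of the rest of $W$. The natural candidate for Donsker's delta at $a$ therefore sets this coordinate equal to $a$ and uses its density at $a$ as a weight. We check that this candidate is the required weak integral.

\begin{theorem}\label{donsker}
Let $0\ne\eta\in\cH$ and $a\in\R$. Then
\[
 \delta_a(\pair{\cdot}{\eta}):=\frac1{2\pi}\int_\R\Phi_x\,\rmd x,
 \qquad\Phi_x:=\exp\bigl(\ii x(\pair{\cdot}{\eta}-a)\bigr),
\]
exists as a weak integral in $(\cN)^{-1}_{\mu_\beta}$ and is given by a finite positive measure. In Definition \ref{weak} one can take $\cU=\{\varphi\in\cN_\C:|\varphi|<M\}$ for any $0<M<\infty$. For $a=0$ and all $\varphi\in\cN_\C$,
\begin{align*}
 T\delta_0(\pair{\cdot}{\eta})(\varphi)
 &=\frac1{\sqrt{2\pi\pair{\eta}{\eta}}}\sum_{n=0}^\infty
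 \frac{\Gamma(n+\frac12)}{\Gamma(1+\beta(n-\frac12))}\,\frac{(-w)^n}{n!}\\
 &=\frac1{\sqrt{2\pi\pair{\eta}{\eta}}}\,
 H^{1\,1}_{1\,2}\left(w\,\middle|\,\begin{matrix}(1/2,1)\\(0,1),(\beta/2,\beta)\end{matrix}\right),
\end{align*}
where $w=\frac12\pair{\varphi}{\varphi}-\frac{\pair{\eta}{\varphi}^2}{2\pair{\eta}{\eta}}$. In particular, the generalized expectation of $\delta_0(\pair{\cdot}{\eta})$ is $\bigl(\sqrt{2\pair{\eta}{\eta}}\,\Gamma(1-\beta/2)\bigr)^{-1}$.
\end{theorem}

\begin{proof}
Rescaling $x$ replaces $(\eta,a)$ by $(\eta/|\eta|,a/|\eta|)$, produces the factor $1/|\eta|$ and leaves $w$ unchanged. So let $|\eta|=1$. Put $Z:=G-\pair{G}{\eta}\eta$ and define a positive measure $\sigma$ on $\cH_{-1}$ by
\[
 \int f\,\rmd\sigma:=\E\Bigl[\frac{\e^{-a^2/(2R)}}{\sqrt{2\pi R}}\,f\bigl(a\eta+\sqrt R\,Z\bigr)\Bigr].
\]
Each $\pair{Z}{e_j}$ is centered normal with variance $1-\pair{\eta}{e_j}^2$. By Lemma \ref{expmoment} with $s=-1/2$ and Corollary \ref{measures}, $\sigma$ is finite and defines a distribution.

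Given $\varphi\in\cN_\C$, put $b=\pair{\eta}{\varphi}$ and $\psi=\varphi-b\eta$. Then $\pair{Z}{\varphi}=\pair{G}{\psi}$, $\pair{\psi}{\psi}=2w$ and $|b|^2+|\psi|^2=|\varphi|^2$. From \eqref{eq:gauss}, and from \eqref{eq:laplace} with $h=\ii(x\eta+\varphi)$, we get
\begin{align}
 T\sigma(\varphi)&=\E\bigl[(2\pi R)^{-1/2}\,\e^{\ii ab-a^2/(2R)}\,\e^{-Rw}\bigr],\label{eq:Tsigma}\\
 T\Phi_x(\varphi)&=\E\bigl[\e^{-\ii xa-R(x+b)^2/2}\,\e^{-Rw}\bigr].\label{eq:TPhi}
\end{align}
The integrand in \eqref{eq:TPhi} is jointly measurable, and its modulus is at most $\exp\bigl(\frac R2|\varphi|^2-\frac R2(x+\Re b)^2\bigr)$. Integrating this bound gives, for $|\varphi|<M$,
\[
 \int_\R|T\Phi_x(\varphi)|\,\rmd x\le\sqrt{2\pi}\,\E\bigl[R^{-1/2}\e^{RM^2/2}\bigr],
\]
which is finite by Lemma \ref{moments}. The same bound justifies Fubini's theorem, and the Gaussian integral
\[
 \frac1{2\pi}\int_\R\e^{-\ii xa-R(x+b)^2/2}\,\rmd x=(2\pi R)^{-1/2}\,\e^{\ii ab-a^2/(2R)}
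\]
shows that $\frac1{2\pi}\int_\R T\Phi_x(\varphi)\,\rmd x=T\sigma(\varphi)$. So $\sigma$ is the weak integral.

For $a=0$ the right-hand side of \eqref{eq:Tsigma} is $(2\pi)^{-1/2}\E[R^{-1/2}\e^{-Rw}]$, and \eqref{eq:moments} with $s=-1/2$ is the stated series. The H-function is another notation for this series, see Appendix \ref{app}. The expectation is the value at $\varphi=0$.
\end{proof}

\begin{remark}
The integral is even a Bochner integral in $(\cH_{-1})^{-1}_{-q_0}$. Indeed, for $|\eta|=1$ and $f\in(\cH_1)^1_{q_0}$ we claim that
\[
 \ddp{\Phi_x}{f}=\e^{-\ii xa}\,\E\bigl[\e^{-Rx^2/2}f(W+\ii xR\eta)\bigr].
\]
By \eqref{eq:pointwise} and $|x|\le1+x^2/4$, the right-hand side is a functional of norm at most $2\,\E[\exp(|W|_{-1}+R-Rx^2/4)]$. Its $T$-transform is \eqref{eq:TPhi}, which proves the claim. The integral of the norm bound over $x\in\R$ is $4\sqrt\pi\,\E[R^{-1/2}\exp(|W|_{-1}+R)]$, which is finite by Lemma \ref{expmoment}. Finally, $x\mapsto\Phi_x$ is continuous into $L^2(\mu_\beta)$, hence into $(\cH_{-1})^{-1}_{-q_0}$.
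\end{remark}

\section*{Outlook}
\noindent The values of the moments of $R$ were needed only for Theorem \ref{nowick} and for the explicit series. All other arguments use just that $R>0$ and that $\E[R^s\e^{cR}]<\infty$ for $s\in\{0,-1/2\}$ and all $c\ge0$. They therefore apply to every Gaussian scale mixture with this property, with $\E[\e^{zR}]$ in place of $\rmE_\beta(z)$ and with \eqref{eq:Tsigma} as the transform of Donsker's delta.

\appendix
\section{The H-function notation}\label{app}
\noindent By definition, the H-function in Theorem \ref{donsker} is the Mellin--Barnes integral
\[
 \frac1{2\pi\ii}\int_{\mathcal L}\frac{\Gamma(s)\,\Gamma(\frac12-s)}{\Gamma(1-\frac\beta2-\beta s)}\,w^{-s}\,\rmd s,
\]
where $\mathcal L$ is a loop around the poles $s=0,-1,-2,\dots$ of $\Gamma(s)$. Its standard series expansion is the sum of the residues at these poles, see \cite[(5.2)]{KST02}, and the series also defines the value at $w=0$. The residue at $s=-n$ is
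\[
 \frac{\Gamma(n+\frac12)}{\Gamma(1+\beta(n-\frac12))}\,\frac{(-w)^n}{n!},
\]
which is the $n$-th term of the series in Theorem \ref{donsker}. We need this only to match our formula with the one in \cite{GJRS15}.

\end{document}
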